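# Choosing one of the $m$ best with full information: the exact exponential rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer of independent scores with a known distribution must select, without recall, one of the $m$ lowest. We show that in the large-sample limit the minimal probability of failure is $\exp(-\theta m+O(\sqrt m))$. The constant $\theta$ is the value of a minimax entropy problem and is determined by an explicit boundary value problem. It lies between $0.636$ and $0.685$, and numerically $\theta\approx0.644$. This is the full-information counterpart of the theorem of Frank and Samuels for relative ranks. The exponent is attained by a likelihood-ratio rule. We also find the best exponents of memoryless rules and of rules which ignore the past scores worse than the current one. Both are strictly smaller than $\theta$.

## 1 Introduction

Let $X_1,\dots,X_n$ be independent scores with a known continuous distribution, revealed one at a time. An observer selects one of them by a stopping rule $\tau$, and *fails* if its final rank $R_\tau$ exceeds $m$, the lowest score having rank $1$. The minimal failure probability
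$$b_{n,m}:=\inf_\tau\mathbb P[R_\tau>m]$$
increases with $n$ to a limit $\mathbf b_m$ [6]. This paper determines how fast $\mathbf b_m$ decays.

The *rank-information* version, where only relative ranks are observed, is due to Gusein-Zade [10]. Frank and Samuels [4] showed in 1980 that its limiting risk behaves, on the exponential scale, like $(1-t^*)^m$, where $t^*\approx0.2834$ is determined by a differential equation. Their analysis rests on the independence of the relative ranks.

In the *full-information* version the optimal decision depends on the $m$ lowest past scores, so the dimension of the state grows with $m$. The case $m=1$ goes back to Gilbert and Mosteller [5], and Gnedin and Carreira [7] recently solved the case $m=2$. Goldenshluger and Malinovsky [9] gave the recursion for general $m$ and evaluated it for $m\le5$. For large $m$, Esfandiari et al. [2, Section 4] proved that a single threshold makes failure exponentially unlikely, and that no rule achieves a faster than exponential decay. To our knowledge, even the existence of an exponent has been open.

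Our main result, Theorem 4.1, is
$$\mathbf b_m=\exp\big(-\theta m+O(\sqrt m)\big),\tag{1.1}$$
where $\theta$ is given by the unique solution of the system (3.4). The same exponent governs $b_{n,m}$ whenever $m\to\infty$ and $m/n\to0$. The computed values $0.420,\ 0.199,\ 0.098,\ 0.049,\ 0.025$ for $m\le5$ might suggest the rate $2^{-m}$, but $\theta<\log2$.

A second question is how much the history is worth. Optimal rules for rank-dependent losses are known to depend on it [1, 6], yet for $m\le3$ thresholds depending on the initial rank come within $1\%$ of the optimum [7]. We call a rule *local* if its decision on a score ignores the earlier scores which are worse. This class contains the memoryless rules, the record rules and all rank-wise thresholds. We find the optimal exponents of memoryless and of local rules, and prove that
$$\theta_{\rm mem}<\theta_{\rm loc}<\theta.\tag{1.2}$$
Their numerical values are about $0.609$, $0.641$ and $0.644$. Thus the observer loses an exponential factor by disregarding scores which have no effect on the rank of the current one.

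The tools are known ones. Viewing an exponentially small risk as a game against an opponent who pays in entropy is familiar from risk-sensitive control [3]. Comparing the loss with a positive martingale is the idea of multiplicative duality [11]. We also use bracketing of monotone functions [13] and the sliding windows of [7, 8]. The new ingredient is to label each score level by the time when the threshold reaches it. In these coordinates the opponent's problem is convex, and its dual yields an inequality which holds along every path of the Poisson process.

Section 2 sets up the Poisson model, and Section 3 solves the variational problem. In Section 4 we prove (1.1) and describe the typical choice of the optimal rule. Section 5 treats memoryless and local rules, and Section 6 gives numerical bounds.

## 2 The Poisson framework

### 2.1 Ranks and the loss

Let $\Pi$ be a unit rate Poisson process on $[0,1]\times[0,\infty)$, whose atom $(t,x)$ is a score $x$ arriving at time $t$. Write $\bar t=1-t$, and let $N_t(x)$ count the atoms in $[0,t)\times[0,x)$. An atom is an *$i$-record* if $N_t(x)=i-1$. With $\pi(k,\xi):=\mathbb P[\mathrm{Poisson}(\xi)\ge k]$, the conditional probability of failure upon selecting $(t,x)$ is
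$$Q_t(x)=\pi\big(m-N_t(x),\ \bar tx\big).$$
A rule is a stopping time $\tau$ which is either the arrival time of an atom or equal to $1$ (no selection). Its loss is $L(\tau)=\mathbb E\,Q_\tau$, where $Q_\tau$ is evaluated at the selected score, and $Q_\tau=1$ if $\tau=1$. By [6] (see also [7, Section 2]),
$$b_{n,m}\uparrow\mathbf b_m=\inf_\tau L(\tau).$$

### 2.2 Tails and likelihood ratios

Put
$$\ell(\lambda)=\lambda\log\lambda-\lambda+1,\qquad I(r,\xi)=\xi\,\ell(r/\xi),\qquad\varphi(y)=I(1,y)=y-1-\log y .$$
By convexity,
$$\ell(\lambda)\ge z\lambda-e^z+1,\qquad I(r,\xi)\ge r\log\rho-(\rho-1)\xi,\tag{2.1}$$
with equality exactly when $\lambda=e^z$, respectively $\rho=r/\xi$. The Chernoff bound and Stirling's formula give
$$\pi(k,\xi)\le\rho^{-k}e^{(\rho-1)\xi}\qquad(\rho\ge1),\tag{2.2}$$
$$\pi(k,\xi)\ge\mathbb P\big[\mathrm{Poisson}(\xi)=\lfloor r\rfloor\big]\ge\frac{e^{-I(r,\xi)-2}}{\sqrt{r+1}}\qquad(k\in\mathbb Z,\ k\le r,\ 0<\xi\le r).\tag{2.3}$$

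For a bounded function $\lambda\ge0$ which equals $1$ for large $x$, let
$$\Lambda_t[\lambda]=\prod_{(s,x)\in\Pi,\ s\le t}\lambda(s,x)\cdot\exp\int_0^t\!\!\int_0^\infty(1-\lambda)\,dx\,ds .$$
This mean-one martingale is the density, up to time $t$, of the Poisson process with intensity $\lambda$. Throughout, $C$ denotes constants independent of $m$ and $n$.

## 3 The variational problem

### 3.1 Scenarios and weights

We first describe the distortions of $\Pi$ which force a failure, measuring scores in units of $m$. The region under an increasing curve $h$ is void. Above the curve, the intensity at time $s$ and level $h(u)$ is $\lambda(s,u)$.

Formally, let $h\in C^1[0,1]$ with $h,h'>0$, and let $\lambda$ be positive and continuous on $\{0\le s\le u\le1\}$. Define
$$\mu(t)=\int_0^t\lambda(s,t)\,ds,\qquad\kappa(t)=\int_t^1\ell(\lambda(t,u))\,h'(u)\,du,\qquad r(t)=\int_t^1\mu h'\,du.\tag{3.1}$$
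We call $(h,\lambda)$ a *scenario* if $r(0)=1$ and $r(t)\ge\bar th(t)$ for all $t$. Put
$$c(t)=\int_0^t(h+\kappa)\,ds,\qquad F(t)=c(t)+I\big(r(t),\bar th(t)\big),\qquad F(1)=c(1).$$
Here $c(t)$ is the entropy spent by time $t$, and $mr(t)$ further atoms are needed to push the level $h(t)$ beyond rank $m$. So $F(t)$ is the cost of defeating an observer who stops at time $t$.

A pair of *weights* consists of a positive nonincreasing $w\in C^1[0,1]$ with $w(0)=1$, and a continuous function $\rho\ge1$. Let $\nu$ be the probability measure $-w'(t)\,dt+w(1)\delta_1$, so that $\nu[s,1]=w(s)$. Put
$$a(u)=-\int_u^1w'\log\rho\,dt,\tag{3.2}$$
$$G(u)=\int_0^uw(s)e^{a(u)/w(s)}\,ds-\int_u^1(\rho-1)\bar t\,w'\,dt-\int_0^1w\,ds.$$

**Lemma 3.1.** *For every scenario and every pair of weights,*
$$\int F\,d\nu\ \ge\ a(0)-h(0)G(0)-\int_0^1Gh'\,du.\tag{3.3}$$
*Equality holds if $\lambda(s,u)=e^{a(u)/w(s)}$ and $r=\rho\bar th$. When $w'<0$, it holds only in this case.*

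*Proof.* We have $\int c\,d\nu=\int_0^1w(h+\kappa)\,ds$. The first inequality in (2.1), with $z=a(u)/w(s)$, gives
$$\int_0^1w\kappa\,ds\ge\int_0^1h'(u)\Big[a(u)\mu(u)-\int_0^uw(s)\big(e^{a(u)/w(s)}-1\big)ds\Big]du.$$
The second, with an integration by parts using $a'=w'\log\rho$ and $r'=-\mu h'$, gives
$$\int(F-c)\,d\nu\ge a(0)-\int_0^1a\mu h'\,du+\int_0^1(\rho-1)\bar t\,hw'\,dt.$$
The terms with $\mu$ cancel in the sum. Substituting $h(t)=h(0)+\int_0^th'$ in the two terms containing $h$ yields (3.3). The cases of equality are those of (2.1). ∎

### 3.2 The saddle point

For unknown functions $w,h,\rho$, define $a$ by (3.2), set $\lambda(s,u)=e^{a(u)/w(s)}$, define $\mu,\kappa$ by (3.1), and let
$$D=\mu\log\rho+(\rho-1)\bar t.$$
Consider the system
$$Dw'=-we^{a/w},\qquad Dh'=\rho h+\kappa,\qquad\bar t\,h\,\ell(\rho)=\int_t^1(h+\kappa)\,du,\qquad w(0)=\rho(0)h(0)=1.\tag{3.4}$$

**Theorem 3.2.** *The system (3.4) has exactly one solution with $w,h\in C^1[0,1]$, $\rho\in C[0,1]$, $w,h,h'>0$ and $\rho>1$. It satisfies $e\le\rho\le8$. The pair $(h,\lambda)$ is a scenario, $G\equiv0$, and $F$ is constant. Its value $\theta$ is*
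$$\theta=a(0)=\varphi(h(0))=\min_{\text{scenarios}}\ \max_tF(t)=\max_{\text{weights with }G\le0}a(0).\tag{3.5}$$

*Proof. Step 1* (a solution is a saddle point). Since $D>0$, we have $w'<0$. Also $G(1)=0$ and $G'=we^{a/w}+Dw'=0$, so $G\equiv0$.

Let $\tilde r=\rho\bar th$. The third equation reads $I(\tilde r,\bar th)=\int_t^1(h+\kappa)$, and it shows that $\rho$ is $C^1$ on $[0,1)$. Differentiating,
$$\tilde r'\log\rho-(\rho-1)(\bar th'-h)=-(h+\kappa).$$
By the second equation this is $\tilde r'=-\mu h'$. Hence $\tilde r=r$, the pair $(h,\lambda)$ is a scenario, and $F\equiv c(1)$. Equality holds in (3.3), so $F\equiv a(0)$, while $F(0)=\varphi(h(0))$. The two extremal formulas now follow from Lemma 3.1.

*Step 2* (uniqueness). Two solutions have the same $\theta$ by (3.5). So (3.3) is an equality for the scenario of one and the weights of the other, and they have the same $\lambda$ and $\rho$. These determine $a=\log\lambda(0,\cdot)$, then $w$, and then $h$ through the linear equation $(\rho\bar th)'=-\mu h'$.

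*Step 3* (a map). Let $\mathcal K$ be the closed convex set of pairs $(\rho,\mu)\in C[0,1]^2$ with $e\le\rho\le8$ and $t\le\mu(t)\le et$. For such a pair
$$\frac\rho D\le k(t):=\frac1{0.259\,t+0.632\,\bar t},\qquad\sigma(t):=\int_t^1k\,du<2.4 .$$
Solve $z'=-e^z(\log\rho-z)/D$ backwards from $z(1)=0$. Since $e^z(\log\rho-z)\le\rho/e$, we have $0\le z\le\sigma/e<1$.

Put $w(t)=\exp(-\int_0^te^z/D)$ and $a=zw$. Then (3.2) and the first equation of (3.4) hold. The function $\lambda(s,u)=e^{a(u)/w(s)}$ lies in $[1,e^{z(u)}]$, whence $\ell(\lambda(s,u))\le z(u)^2\le e^{-2}\sigma(u)^2$.

Let $h$ solve the linear Volterra equation $Dh'=\rho h+\kappa$ with $h(1)=1$. Define a new pair, with $\tilde\rho>1$, by
$$\ell(\tilde\rho(t))=\frac1{\bar th(t)}\int_t^1(h+\kappa)\,du,\qquad\tilde\mu(t)=\int_0^t\lambda(s,t)\,ds.$$

*Step 4* (the map preserves $\mathcal K$). Clearly $t\le\tilde\mu\le et$. Consider the maximal interval ending at $1$ on which $h>0$. On this interval $h'>0$, since at the largest zero of $h'$ we would have $\kappa\ge0$, contrary to the equation.

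Let $U(t)=e^{-3}\int_t^1\sigma^2h'\,du$. Then $\kappa\le eU$, so $h'\le k(h+U)$. The ratio $Y=U/(h+U)$ vanishes at $t=1$ and satisfies
$$-Y'=\frac{h'\,(e^{-3}\sigma^2h+U)}{(h+U)^2}\le k\,(e^{-3}\sigma^2+Y).$$
Therefore $Y\le2e^{-3}(e^\sigma-1-\sigma-\sigma^2/2)<0.473$, which gives $U\le0.9h$. From $(h+U)'\le k(h+U)$ we get, for $u\ge t$,
$$h(u)+U(u)\le1.9\,h(t)\,e^{\sigma(t)-\sigma(u)}.$$
Taking $u=1$ shows that $h\ge e^{-2.4}/1.9$, so the interval is all of $[0,1]$.

Since $k$ increases, $\sigma(t)-\sigma(u)\le2.4(u-t)/\bar t$. Also $h(u)+\kappa(u)\le h(u)+U(u)+(e-1)U(t)$. Averaging over $u\in[t,1]$,
$$\ell(e)=1\le\ell(\tilde\rho)\le1.9\,\frac{e^{2.4}-1}{2.4}+0.9(e-1)<9.5<\ell(8).$$

*Step 5* (a fixed point). The map is continuous, by continuous dependence of the solutions on the coefficients. The functions $w,a,h,\kappa$ are Lipschitz uniformly over $\mathcal K$, and $w,h$ are bounded away from $0$. Hence $\tilde\rho,\tilde\mu$ are uniformly Lipschitz, and Schauder's theorem gives a fixed point. The equations are homogeneous in $h$, so we may rescale $h$ to have $\rho(0)h(0)=1$. ∎

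Since $h(0)\ge1/8$, we have $\theta<1.21<\varphi(4)$. Hence
$$\mathbb P[N_1(4m)<m]\le e^{-m\varphi(4)}\le e^{-\theta m}.\tag{3.6}$$

## 4 The optimal exponent

In this section $h,\lambda,w,\rho$ are the functions of Theorem 3.2.

**Theorem 4.1.** *There is a constant $C$ such that for all $m\ge1$*
$$e^{-\theta m-C\sqrt m}\le\mathbf b_m\le e^{-\theta m+C\sqrt m},$$
*and for $n\ge Cm$*
$$e^{-\theta m-C\sqrt m-Cm^2/n}\le b_{n,m}\le\mathbf b_m .$$

### 4.1 The lower bounds

For $M>0$, let $\hat{\mathbb P}$ be the law of the Poisson process whose intensity at $(s,x)$ is

- $0$ if $x<Mh(s)$;
- $\lambda(s,u)$ if $x=Mh(u)$ with $s\le u\le1$;
- $1$ if $x>Mh(1)$.

Let $\Lambda_t$ be its density process, and let $N(t)$ count the atoms in the window $W_t=[0,t]\times[0,Mh(t)]$.

Under $\hat{\mathbb P}$, each of the processes $\log\Lambda_t$ and $N(t)$ has independent increments and variance $O(M)$. Their means are $Mc(t)$ and $M(1-r(t))$. By Kolmogorov's inequality there is $K$, independent of $M$, such that with $\hat{\mathbb P}$-probability at least $3/4$
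$$\log\Lambda_t\le Mc(t)+K\sqrt M,\qquad N(t)\ge M(1-r(t))-K\sqrt M\qquad\text{for all }t.\tag{4.1}$$
Choose $M$ with $M-K\sqrt M=m$. Then $M=m+O(\sqrt m)$, and (4.1) implies $m-N(t)\le Mr(t)$.

Let $\tau$ be any rule. Under $\hat{\mathbb P}$, a score selected at time $t<1$ exceeds $Mh(t)$. So on the event (4.1), by (2.3),
$$\frac{Q_\tau}{\Lambda_\tau}\ge\frac{\pi\big(m-N(t),M\bar th(t)\big)}{\Lambda_t}\ge\frac{e^{-MF(t)-K\sqrt M-2}}{\sqrt{M+1}}.\tag{4.2}$$
The final bound also holds for $\tau=1$, since $F(1)=c(1)$. As $F\equiv\theta$ and $L(\tau)\ge\hat{\mathbb E}[Q_\tau/\Lambda_\tau]$, this proves the lower bound for $\mathbf b_m$.

For finite $n$, take $X_k$ to be the lowest score arriving in the slot $((k-1)/n,k/n]$. These scores are independent and exponential with mean $n$. Under $\hat{\mathbb P}$, the expected number of pairs of atoms of $W_1$ sharing a slot is $O(M^2/n)$. After enlarging $K$, we may add to (4.1) that this number is at most $KM^2/n$, keeping probability at least $1/2$. For $n\ge Cm$ we can choose $M=m+O(\sqrt m+m^2/n)$ with $M-K\sqrt M-KM^2/n=m$.

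Suppose the rule stops at stage $k$, and put $t=(k-1)/n$, $x=Mh(t)$ and $j=\lfloor Mr(t)\rfloor$. Then $X_k>x$, and at least $m-j$ earlier scores are at most $x$. So the conditional failure probability is at least
$$\binom{n-k}j\big(e^{x/n}-1\big)^je^{-x(n-k)/n}\ \ge\ \mathbb P[\mathrm{Poisson}(\bar tx)=j]\ \prod_{i=1}^j\Big(1-\frac i{n\bar t}\Big).$$
Since $r(t)\le8h(1)\bar t$, for $n\ge Cm$ we have $j\le n\bar t/2$, and the product is at least $e^{-2j^2/(n\bar t)}\ge e^{-CM^2/n}$. Also $Mc(k/n)=Mc(t)+O(1)$. Hence the final bound in (4.2) holds with an extra factor $C^{-1}e^{-CM^2/n}$, which proves the lower bound for $b_{n,m}$.

### 4.2 A likelihood-ratio rule

For a nondecreasing function $T:[0,4m]\to[0,1]$ put
$$\lambda_T(s,x)=e^{a(T(x))/w(s)}\,\mathbf 1(s\le T(x)),\qquad x\le4m,$$
and $\lambda_T=1$ for $x>4m$. We first dominate all these intensities by a finite family.

Let $k=\lceil\sqrt m\rceil$, and split $[0,4m]$ into $k$ equal cells. Consider pairs $T_-\le T_+$ of nondecreasing functions, constant on the cells, with values in $\{0,1/k,\dots,1\}$. Let $\mathcal L$ consist of the corresponding intensities $e^{a(T_-(x))/w(s)}\mathbf 1(s\le T_+(x))$, extended by $1$. Then $|\mathcal L|\le16^k$.

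Every $T$ lies between such a pair with $\int(T_+-T_-)\,dx\le12m/k$. Since $a$ is decreasing and Lipschitz, and $w\ge w(1)>0$, the corresponding $\lambda^+\in\mathcal L$ satisfies $\lambda^+\ge\lambda_T$ and $\iint(\lambda^+-\lambda_T)\le C_0\sqrt m$. Therefore the adapted nondecreasing process
$$S_t:=e^{C_0\sqrt m}\,\max_{\lambda^+\in\mathcal L}\ \sup_{s\le t}\Lambda_s[\lambda^+]$$
satisfies, on every path,
$$S_t\ge\Lambda_t[\lambda_T]\qquad\text{for all }T\text{ and }t.\tag{4.3}$$

Let $\tau^\circ$ select the first atom $(t,x)$ with
$$x\le4m\qquad\text{and}\qquad Q_t(x)\le e^{-\theta m}S_t .$$
Thus the observer tolerates more risk when the past has been less likely.

**Lemma 4.2.** *If $\tau^\circ$ makes no selection and $N_1(4m)\ge m$, then $S_1\ge e^{\theta m}$.*

*Proof.* Suppose that $S_1<e^{\theta m}$. Let $T(x)$ be the latest arrival time of a score not exceeding $x$, or $0$ if there is none. Let $g(t)$ be the lowest score arriving after $t$, capped at $4m$. For $x<4m$,
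$$x<g(t)\iff T(x)\le t.\tag{4.4}$$
Let $J(t)$ be the number of atoms with score below $g(t)$. All of them arrive by time $t$. We claim that for $t<1$
$$\pi\big(m-J(t),\bar tg(t)\big)>e^{-\theta m}S_t.\tag{4.5}$$
If $g(t)=4m$, then $J(t)\ge m$ and the left side equals $1$. Otherwise an atom $(t',g(t))$ with $t'>t$ was declined. Since $N_{t'}(g(t))=J(t)$, the left side is at least $Q_{t'}(g(t))>e^{-\theta m}S_{t'}$. This proves (4.5).

By (2.2), (4.3) and (4.5), for $t<1$
$$\log\Lambda_t[\lambda_T]+\big(m-J(t)\big)\log\rho(t)-(\rho(t)-1)\bar tg(t)<\theta m,$$
and $\log\Lambda_1[\lambda_T]<\theta m$. Integrate these inequalities against $\nu$.

An atom $(s,x)$ with $x<4m$ has $s\le T(x)$. Through the first term it contributes $\nu[s,1]\cdot a(T(x))/w(s)=a(T(x))$. Through $J$ it contributes $-a(T(x))$, by (4.4). So the contributions of all atoms cancel. Using (4.4) again, what remains on the left is
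$$ma(0)+\int_0^{4m}\Big[\int_0^1w(s)\big(1-\lambda_T(s,x)\big)ds+\int_{T(x)}^1(\rho-1)\bar tw'\,dt\Big]dx=ma(0)-\int_0^{4m}G(T(x))\,dx.$$
This equals $\theta m$ by Theorem 3.2, a contradiction. ∎

*End of the proof of Theorem 4.1.* Let $Z=\min(1,e^{-\theta m}S_1)$. If $\tau^\circ$ selects an atom, then $Q_{\tau^\circ}\le Z$. By Lemma 4.2 the same is true when there is no selection, unless $N_1(4m)<m$.

Doob's inequality gives $\mathbb P[Z\ge y]\le\varepsilon/y$, where $\varepsilon=16^ke^{C_0\sqrt m-\theta m}\ge e^{-\theta m}$. Integrating over $y$ gives $\mathbb EZ\le\varepsilon(1+\theta m)$. With (3.6),
$$\mathbf b_m\le L(\tau^\circ)\le\varepsilon(1+\theta m)+e^{-\theta m}\le e^{-\theta m+C\sqrt m}.\qquad∎$$

### 4.3 The typical selection

Let $\tau^*$ be the optimal rule of [7, Theorem 2.4]. It accepts an atom with initial rank at most $m$ when $Q_t(x)$ does not exceed the continuation value, and this value is always at least $\mathbf b_m$. Write $h_0=h(0)$.

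**Corollary 4.3.** *As $m\to\infty$, the pair $\big(h_0m\tau^*,\ R_{\tau^*}/(h_0m)\big)$ converges in distribution to a pair of independent variables, standard exponential and uniform on $[0,1]$.*

*Proof.* Fix $A>0$ and a small $\epsilon>0$. With probability tending to $1$, fewer than $\sqrt m$ scores below $m$ arrive before time $A/m$. On this event consider an atom $(t,x)$ with $t\le A/m$, and recall that $\varphi(h_0)=\theta$.

If $x\le(h_0-\epsilon)m$, then $Q_t(x)<\mathbf b_m$ for large $m$, by (2.2) and Theorem 4.1. So the atom is acceptable. If $x\ge(h_0+\epsilon)m$, then (2.3) gives $Q_t(x)\ge e^{\delta m}\mathbf b_m$ for some $\delta>0$. By Markov's inequality such an atom is selected with probability at most $e^{-\delta m}$.

So, up to time $A/m$ and outside an event of probability $2\epsilon A+o(1)$, the rule $\tau^*$ selects the first score below $h_0m$. For this last rule the limit law is immediate. Let $\epsilon\to0$ and then $A\to\infty$. ∎

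## 5 Simple strategies

### 5.1 Memoryless rules

A *memoryless* rule selects the first atom below a nonrandom curve, assumed locally integrable on $[0,1)$. Let $\psi:[0,\infty)\to(0,1]$ be the inverse of $\varphi$ on $(0,1]$, and put
$$\Gamma(\vartheta):=\int_0^\vartheta\frac{dA}{A+\psi(\vartheta-A)}=\int_{\psi(\vartheta)}^{1+\vartheta}\frac{1-e^{x-1-\vartheta}}x\,dx.$$
The second form shows that $\Gamma$ increases continuously from $0$ to $\infty$. Let $\theta_{\rm mem}$ be the root of $\Gamma=1$.

**Proposition 5.1.** *The minimal loss of a memoryless rule is $\exp(-\theta_{\rm mem}m+o(m))$.*

*Proof.* Write the curve as $mg(t)$, and let $A(t)=\int_0^tg$. No selection has probability $e^{-mA(1)}$. Selection of $(t,mx)$, with $x<g(t)$, has density $me^{-mA(t)}\,dt\,dx$. Given this selection, the number of lower scores is Poisson with mean $m\big(x-\int_0^t\min(x,g)\big)$. This mean is at least $m(x-A(t))$, and for increasing $g$ it is at most $m(g(t)-A(t))$.

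For $\vartheta=\theta_{\rm mem}$, solve $A'=A+\psi(\vartheta-A)$ with $A(0)=0$. Then $A(1)=\vartheta$ and $g=A'$ is increasing. By (2.2) the loss is at most $(1+\vartheta m)e^{-\vartheta m}$.

Conversely, take any $g$, fix $\vartheta>\theta_{\rm mem}$, and let $\delta=(\Gamma(\vartheta)-1)/2$. If $A(1)\le\vartheta$, the loss is at least $e^{-\vartheta m}$. Otherwise put $d=A+\psi(\vartheta-A)$. The integral of $g/d$ over $\{t:A(t)<\vartheta\}$ equals $1+2\delta$. So the subset $B$ of these times where $g>(1+\delta)d$ has $\int_Bg\ge\delta\psi(\vartheta)$.

For $t\in B$ the interval $(d,g)$ is at least the fraction $\delta/(1+\delta)$ of $(0,g)$. By (2.3), a selection there fails with probability at least $e^{-m(\vartheta-A(t))-2}/\sqrt{m+1}$. Hence the loss is at least $e^{-\vartheta m}$ times a positive constant depending only on $\vartheta$. ∎

### 5.2 Local rules

A rule is *local* if it selects the first acceptable atom, where the acceptability of $(t,x)$ is a measurable function of $t$, $x$ and the atoms in $[0,t)\times[0,x)$. For this class the system (3.4) is replaced by a single equation,
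$$\bar t(1-p)\big(t+\bar te^{1-p}\big)\,p'=p-\bar t+\bar tpe^{1-p},\qquad p(1)=0.\tag{5.1}$$

**Lemma 5.2.** *Equation (5.1) has a solution, continuous on $[0,1]$ and smooth on $[0,1)$, with $0\le p\le1/4$.*

*Proof.* Use $s=\bar t$ as the variable. On the line $p=0$ we have $dp/ds>0$. For an upper barrier take the curve $p=v/4$, $s=v(2+v+v^2)/4$, $0<v\le1$. Solutions cannot cross it from below provided that
$$(2+v+v^2)(1-p)\big(1-s+se^{1-p}\big)-(2+2v+3v^2)\big(1+v+v^2-se^{1-p}\big)>0.$$
Insert $e^{1-p}\ge0.529\,(5-v)$ and expand. The left side is at least
$$v\big[0.79-2.11v+v^2(1.81-1.24v+1.42v^2-0.57v^3)\big]\ \ge\ v\,(0.79-2.11v+1.42v^2)>0,$$
since the cubic is decreasing and the last quadratic has negative discriminant. The solutions started from $p=0$ at $s=\delta$ therefore stay between the barriers. As $\delta\downarrow0$ they increase to the required solution. ∎

Fix such a solution, and define
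$$y=\bar tp+te^{p-1},\qquad z=p-1-\log y,\qquad\gamma=\bar t+te^{p-1},\qquad\theta_{\rm loc}=z(0)=\varphi(p(0)).$$
In the rest of this section $\rho=1/y$. We have $0<y<1$, $z(1)=0$ and $te^z+\rho\bar t=\rho\gamma$. Direct calculation, using (5.1) for the derivatives, gives
$$\frac{y'}y=\frac p{(1-p)\bar t},\qquad z'=-\frac{e^{p-1}}\gamma,\qquad\rho\gamma-1=\rho\bar t(1-p),\qquad\varphi(y)=z+t(e^z-1)\frac y{\bar t}.\tag{5.2}$$

**Theorem 5.3.** *Every local rule has loss at least $e^{-\theta_{\rm loc}m-C\sqrt m}$. The local rule which accepts an $i$-record $(t,x)$ if and only if*
$$\bar tx\le(m+1-i)\,y(t)\qquad\text{and}\qquad x\le4m\tag{5.3}$$
*has loss at most $(4m+2)e^{-\theta_{\rm loc}m}$.*

In particular $p(0)$, and hence the solution in Lemma 5.2, is unique.

*Proof. Step 1* (a scenario). Let $\lambda(s,u)=e^{z(u)}$, and define $h$ by $h'/h=1/((1-p)\gamma)$ and $h(0)=y(0)$. By (5.2), $(\rho\bar th)'=-te^zh'$. So this is a scenario, with $r=\rho\bar th$. Count only the entropy inside the window:
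$$c_{\rm loc}(t)=\int_0^t\big(h+s\,\ell(e^z)h'\big)\,ds,\qquad F_{\rm loc}=c_{\rm loc}+I(r,\bar th).$$
Using $\log\rho-z=1-p$ and (5.2),
$$F_{\rm loc}'=\rho h-h'\big[te^z\log\rho+(\rho-1)\bar t-t\ell(e^z)\big]=\rho h-h'(1-p)\rho\gamma=0.$$
Thus $F_{\rm loc}\equiv\theta_{\rm loc}$.

*Step 2* (the lower bound). Define $\hat{\mathbb P}$, $W_t$ and $N(t)$ for this scenario as in Section 4.1. Let $\Lambda_t$ now be the density on $\mathcal G_t=\sigma(\Pi\cap W_t)$. Then (4.1) holds with $c_{\rm loc}$ in place of $c$. Choose $M$ with $M-K\sqrt M=m+1$.

Given a local rule, let $\eta$ be the first $t$ for which $W_t$ contains an acceptable atom, with $\eta=1$ if there is none. By locality $\eta$ is a stopping time for $(\mathcal G_t)$.

On $\{\Lambda_\eta>0\}$ all atoms of $W_\eta$ have entered the window through its upper side. If $\eta<1$, the acceptable atom thus has score $Mh(\eta)$. The rule selects either this atom or an earlier one, which lies above the window. If $\eta=1$, the rule selects nothing or a score at least $Mh(1)$. In all cases it fails when $m$ or more scores lie below $Mh(\eta)$.

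The window contains at least $N(\eta)-1$ such scores. By the strong Markov property, the number of those arriving after $\eta$ is, given $\mathcal G_\eta$, Poisson with mean $M\bar\eta h(\eta)$. So the final bound of (4.2) applies at time $\eta$, with $F_{\rm loc}$ in place of $F$. This gives the lower bound.

*Step 3* (a supermartingale). The function $f=y/\bar t$ increases to $\infty$, and $z'=-e^zf/(1+te^zf)$. Fix $t\in(0,1]$, and for $x\ge0$ and integer $j$ put
$$\Xi(x,j)=\max_{0\le s\le t}\big(z(s)j+se^{z(s)}x\big).$$
The derivative in $s$ of the expression in parentheses is $e^z(x-fj)/(1+se^zf)$. So for $x>0$ the maximum is attained at $T=\sup\{s<t:f(s)j<x\}$, where $\sup\emptyset=0$.

For the rule (5.3) and $0\le x\le4m$, let
$$\Psi_t(x)=\mathbf 1\{\text{no acceptable atom in }[0,t)\times[0,x)\}\ \exp\big(tx-\Xi(x,m-N_t(x))\big).$$
Reveal the atoms of $[0,t)\times[0,4m]$ in order of increasing score, and put $j=m-N_t(x)$. While $\Psi_t$ is positive, it changes in three ways.

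- Between atoms its logarithmic derivative in $x$ is $t-Te^{z(T)}$.
- Atoms with arrival time below $T$ occur at rate $T$. Each multiplies $\Psi_t$ by at most $e^{z(T)}$, because $\Xi(x,j-1)\ge\Xi(x,j)-z(T)$.
- Atoms with arrival time $s>T$ occur at rate $t-T$. They satisfy $x\le f(s)j\le f(s)(m-N_s(x))$, so they are acceptable and send $\Psi_t$ to $0$.

The relative drift is thus at most $t-Te^{z(T)}+T(e^{z(T)}-1)-(t-T)=0$. Hence
$$\mathbb E\,\Psi_t(x)\le\Psi_t(0)=e^{-\theta_{\rm loc}m}.$$

*Step 4* (the upper bound). If $(t,x)$ is selected, then $x\le f(t)j$. Hence $x\le f(T)j$, with equality when $T>0$. By (2.2) and the last identity in (5.2),
$$Q_t(x)\le\pi\big(j,y(T)j\big)\le e^{-j\varphi(y(T))}=e^{Tx-\Xi(x,j)}\le\Psi_t(x).$$
By the Mecke formula [12], selections contribute to the loss at most
$$\int_0^1\!\!\int_0^{4m}\mathbb E\,\Psi_t(x)\,dx\,dt\le4me^{-\theta_{\rm loc}m}.$$
If there is no selection and $N_1(4m)\ge m$, then $\Psi_1(4m)=1$. This event therefore has probability at most $e^{-\theta_{\rm loc}m}$. Finally use (3.6), together with the inequality $\theta_{\rm loc}<\theta$, which is proved next without reference to this theorem. ∎

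### 5.3 The value of the worse scores

**Theorem 5.4.** *We have $\theta_{\rm loc}<\theta$. Consequently, for some $\delta>0$ and all large $m$, every local rule has loss at least $e^{\delta m}\mathbf b_m$.*

*Proof.* Take the weights $\rho=1/y$ and $w$, where $w'/w=z'/(1-p)$ and $w(0)=1$. Then $(zw)'=w'\log\rho$. So $a=zw$ and $a(0)=\theta_{\rm loc}$. Put
$$G_{\rm loc}(u)=uw(u)\big(e^{z(u)}-1\big)-\int_u^1w\,dt-\int_u^1(\rho-1)\bar tw'\,dt.$$
We have $G_{\rm loc}(1)=0$, and by (5.2) $G_{\rm loc}'=we^z+w'(1-p)\rho\gamma=0$. Thus $G_{\rm loc}\equiv0$.

For $a>0$ the expression $w(e^{a/w}-1)$ is strictly decreasing in $w$, and $w(s)>w(u)$ for $s<u$. Hence $G(u)<G_{\rm loc}(u)=0$ for $0<u<1$, while $G(0)=0$. Apply Lemma 3.1 to these weights and to the scenario of Theorem 3.2:
$$\theta\ge\theta_{\rm loc}-\int_0^1Gh'\,du>\theta_{\rm loc}.$$
The second assertion follows from Theorems 4.1 and 5.3. ∎

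## 6 Numerical bounds and comparison

**Proposition 6.1.** *The exponents satisfy*
$$\theta_{\rm mem}<\log4-\tfrac34\le\theta_{\rm loc}<\theta\le0.45+e^{-1.45}.$$
*In particular $0.636<\theta<0.685<\log2$, and $0.234<h_0<1/4$.*

*Proof.* Lemma 5.2 gives $\theta_{\rm loc}\ge\varphi(1/4)=\log4-3/4$. With $b=1/4+\log4$,
$$\Gamma(\varphi(1/4))=(1-e^{-b})\log(4b)-e^{-b}\sum_{j\ge1}\frac{b^j-4^{-j}}{j\cdot j!}=1.04\ldots>1,$$
which proves the first inequality.

For the last one take $\lambda\equiv1$ and $\rho=e^\beta$, where $\beta=1+s/2-s^3/20$ and $s=\bar t$. Define $h$ by
$$h'(\rho\bar t+t)=\rho h(1-\bar t\beta'),\qquad h(0)=1/\rho(0),$$
with primes denoting derivatives in $t$. Then $(\rho\bar th)'=-th'$, so this is a scenario. It has $F'=\rho h-Dh'$ with $D=t\beta+(\rho-1)\bar t$. The inequality $F'\le0$ is equivalent to
$$(1-0.3s^2)D\ge1+s+0.1s^2(1-s).$$
From $\rho\ge e\beta$ and $\beta\ge1+0.45s$ we get $D\ge1+1.15s+0.765s^2$. The difference of the two sides is then at least $0.15s+0.365s^2-0.245s^3-0.2295s^4\ge0$. By (3.5), $\theta\le F(0)=\varphi(e^{-1.45})$. ∎

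**Approximate values.** The last two rows of the table come from collocation of (5.1) and (3.4) on five equidistant nodes. They are not certified, and no proof depends on them.

| class of rules | exponent determined by | exponent | factor per unit of $m$ |
|---|---|---|---|
| rank information [4] | $-\log(1-t^*)$ | $0.333$ | $0.717$ |
| memoryless | $\Gamma=1$ | $0.609$ | $0.544$ |
| local | (5.1) | $\approx0.641$ | $\approx0.527$ |
| all rules | (3.4) | $\approx0.644$ | $\approx0.525$ |

The gap between the last two exponents is only about $0.003$. This is consistent with the good performance of rank-wise thresholds for small $m$ found in [7], although by Theorem 5.4 their loss relative to $\mathbf b_m$ grows exponentially.

**Comparison with the computed values.** The values reported in [7, 9] give $e^{0.644m}\mathbf b_m\approx0.80,\ 0.72,\ 0.67,\ 0.64,\ 0.63$ for $m=1,\dots,5$. This slow variation suggests that the error term in (1.1) is in fact logarithmic. We have not determined the subexponential factor.
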